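\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,times}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tF}{\widetilde F}

\title{Diverse Committees with Submodular Scores:\\ Optimal Approximation with Constant Quota Violation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the election of a committee that maximizes a monotone submodular score subject to lower and upper quotas on overlapping groups of candidates. If the quotas must hold exactly, then two attributes already rule out a constant-factor approximation, and three make it NP-hard to find any feasible committee. We show that both obstacles disappear once each quota may be missed by a constant number of seats. With $t$ attributes, we obtain ratio $1-1/e-\eps$ in polynomial time while missing each quota by $O(t/\eps^2)$ seats, whatever the size of the committee. An arbitrary matroid constraint can be enforced exactly at the same time.

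These results follow from two general rounding theorems. The first shows that hereditary discrepancy, which classically controls rounding for linear objectives, controls it for all submodular objectives. The second extends iterated rounding of matroid bases to submodular objectives, with Chernoff-type lower tails.
\end{abstract}

\section{Introduction}

We ask how well a representative committee can be chosen when it must also meet quotas on several attributes of its members.

Suppose that a large conference needs a program committee. The chairs want as many submissions as possible to have an expert on the committee. They also have target numbers for each gender, career stage, and region. Without the targets, the greedy algorithm achieves a $1-1/e$ fraction of the optimal coverage, and no efficient algorithm can promise more. With the targets, it is hard even to decide whether an admissible committee exists. The chairs, however, may not mind missing each target by a few seats. How much of this tolerance do they need in order to recover the ratio $1-1/e$?

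Bredereck, Faliszewski, Igarashi, Lackner, and Skowron~\cite{BFILS} formalized this type of election. They showed that separable (additive) scores can be optimized under two attributes, even hierarchical ones, and that feasibility is NP-hard for three. Their algorithms for submodular scores handle a single attribute. This limitation is now known to be inherent. Two attributes can express bipartite perfect matchings, for which Chekuri et al.~\cite{CRSVZ} recently proved an almost logarithmic hardness of approximation.

For separable scores, a little tolerance is known to be enough. Iterated rounding finds a committee of optimal score that misses each quota by $O(t)$ seats, where $t$ is the number of attributes~\cite{BF,KLS}. It may, however, correlate the candidates arbitrarily, and this can destroy the value of a submodular function. Randomized rounding preserves that value, but it misses a quota of size $b$ by about $\sqrt{b\log|L|}$ seats, where $|L|$ is the number of quotas~\cite{CHV,CVZ}. We show that the two guarantees can be had together. Our contributions are as follows.

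\begin{enumerate}
\item We prove a submodular version of the rounding theorem of Lov\'asz, Spencer, and Vesztergombi~\cite{LSV}. Every fractional committee can be rounded so that every submodular score keeps a $1-\eps$ fraction of its value in expectation. The error on each quota is $O(1/\eps^2)$ times the hereditary discrepancy of the constraints (Theorem~\ref{thm:transfer}).

\item We deduce the ratio $1-1/e-\eps$ for all the label structures of Bredereck et al.\ (Theorem~\ref{thm:committees}). For a fixed number of attributes, the violation depends neither on the committee size nor on the numbers of candidates and quotas. For two attributes, a tolerance of \emph{one} seat already gives a constant ratio.

\item We prove a second rounding theorem, which enforces an arbitrary matroid constraint exactly and gives exponential lower tails for every monotone submodular function (Theorem~\ref{thm:matroid}). It handles many objectives at once. It also gives ratio $1-1/e-\eps$ with \emph{no} violation whenever the quotas can be met fractionally with a sufficiently large constant margin.

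\item We show that the loss of $\eps$ in the rounding theorems cannot be removed, and we observe that a violation of order $\sqrt t$ is unavoidable.
\end{enumerate}

Table~\ref{table} summarizes the consequences for committee elections.

\section{The Model}

For $x\in\R^C$ and $S\subseteq C$, we write $x(S)=\sum_{c\in S}x_c$. The indicator vector of $S$ is $\one_S$, and $e_c=\one_{\{c\}}$.

\paragraph{Diversity Constraints}
We are given a set $C$ of $m$ candidates, a committee size $k$, and a set $L$ of labels. Label $\ell$ is carried by the candidates in $C_\ell\subseteq C$ and has integer quotas $b_1(\ell)\le b_2(\ell)$. A \emph{committee} is a set of exactly $k$ candidates.

\begin{definition}
A committee $W$ has \emph{violation} at most $\Delta$ if
\[
b_1(\ell)-\Delta\le |W\cap C_\ell|\le b_2(\ell)+\Delta\qquad\text{for all }\ell\in L .
\]
It is \emph{diverse} if this holds with $\Delta=0$.
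\end{definition}

\paragraph{Label Structures}
Following~\cite{BFILS}, we call a labeling \emph{$t$-layered} if the sets $C_\ell$ are divided into $t$ families of pairwise disjoint sets. This models $t$ attributes, and each candidate then has at most $t$ labels. A labeling is \emph{$t$-laminar} if the sets are divided into $t$ families within which any two sets are disjoint or nested. The division is part of the input.

\paragraph{Objective Functions}
An \emph{objective function} is a monotone submodular function $f\colon 2^C\to\R$ with $f(\emptyset)=0$, given by a value oracle. Examples are the scores of the Chamberlin--Courant rule and of Proportional Approval Voting. We assume that a diverse committee exists, and we write $\OPT$ for the highest score of one.

The \emph{multilinear extension} $F(x)$ of $f$ is the expected value of $f$ on a random set that contains each $c$ independently with probability $x_c$. We use the following standard facts~\cite{CCPV}. On $[0,1]^C$,
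\[
0\le\partial_cF\le f(\{c\}),\qquad \partial_{cc}F=0,\qquad \partial_{cd}F\le0 .
\]
Consequently, $F(sx)\ge sF(x)$ for $s\in[0,1]$, and $F$ is convex along each direction $e_c-e_d$.

\paragraph{Fractional Committees}
Good fractional solutions are provided by the continuous greedy algorithm.

\begin{theorem}[\cite{CCPV,CVZ}]\label{thm:greedy}
Let $P\subseteq[0,1]^C$ be a polytope over which linear functions can be optimized in polynomial time, and let $\eps>0$. In randomized polynomial time one can find $x\in P$ such that, with high probability, $F(x)\ge(1-1/e-\eps)\max_{y\in P}F(y)$.

Further, suppose that we are given objective functions $f_1,\dots,f_n$ and targets $\tau_i\ge\max_c f_i(\{c\})$, and that some $y\in P$ has $F_i(y)\ge\tau_i$ for all $i$. Then one can likewise find $x\in P$ with $F_i(x)\ge(1-1/e-\eps)\tau_i$ for all $i$.
\end{theorem}

The theorem is often stated for down-closed polytopes. As our functions are monotone, one can apply that version to the down-closure of $P$ and then move up to a point of $P$. Our task is therefore to round a given point $x$.

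\section{Submodular Objectives and Discrepancy}\label{sec:transfer}

In this section we use just one property of the labels: every set of candidates of even size can be split into two similar halves.

\begin{definition}
Let $\|\cdot\|$ be a seminorm on $\R^C$. A number $H$ is a \emph{halving bound} if every $J\subseteq C$ of even size can be partitioned into sets $J^+,J^-$ of equal size with $\|\one_{J^+}-\one_{J^-}\|\le H$.
\end{definition}

For committees, the relevant seminorm is $\|z\|_L=\max_\ell|z(C_\ell)|$. Let $D$ be the hereditary discrepancy of the set system $\{C_\ell:\ell\in L\}\cup\{C\}$. That is, every $J\subseteq C$ has a $\pm1$ coloring whose sum on each of these sets is at most $D$ in absolute value. If $|J|$ is even, then recoloring at most $D/2$ elements makes the two color classes equal in size. Hence $2D$ is a halving bound for $\|\cdot\|_L$.

\begin{theorem}\label{thm:transfer}
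Let $H$ be a halving bound for a seminorm, let $x\in[0,1]^C$ satisfy $x(C)=k$, and let $\beta>0$. There is a random committee $W$ such that:
\begin{enumerate}
\item[(a)] $\Pr[c\in W]=x_c$ for every candidate $c$;
\item[(b)] $\|\one_W-x\|\le(1+3\beta)H$ always;
\item[(c)] $\E f(W)\ge\rho(\beta)F(x)$ for every objective function $f$.
\end{enumerate}
Here $\rho(\beta)>0$ depends only on $\beta$, and $\rho(\beta)\ge1-4/\sqrt\beta$. If $x$ is rational and the halvings can be computed in expected polynomial time, then so can $W$.
\end{theorem}

The distribution of $W$ does not depend on $f$. As in~\cite{LSV,Doerr}, we remove the binary digits of $x$ one at a time, and for each digit we must choose half of a set $J$. A single halving is not good enough, because it may put candidates who substitute for each other on the same side. We therefore first scatter $J$ into random parts and halve each part separately.

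\begin{lemma}\label{lem:half}
Let $J\subseteq C$ have even size $N$, and let $q$ be a positive integer. There is a random set $T\subseteq J$ of size $N/2$ that contains each element of $J$ with probability $1/2$, always satisfies $\|\one_T-\one_{J\setminus T}\|\le qH$, and has
\[
\E h(T)\ge\Bigl(1-\frac1{\sqrt{2q}}\Bigr)\E h(U)
\]
for every nonnegative monotone submodular function $h$ on $J$. Here $U$ is a uniformly random subset of $J$.
\end{lemma}

\begin{proof}
Assume $N>0$. Fix $\min\{q,N/2\}$ positive even integers $n_i$ that sum to $N$ and differ by at most $2$. Choose a uniformly random ordered partition of $J$ into parts $J_i$ of these sizes, and halve each part into $J_i^+$ and $J_i^-$. For each $i$, put either $J_i^+$ or $J_i^-$ into $T$, according to an independent fair coin. All claims except the last are immediate.

If $N\le2q$, then all parts are pairs. Starting from the point $\frac12\one_J$, each coin makes a step of mean zero in a direction $e_c-e_d$. The multilinear extension of $h$ is convex in these directions, so $\E h(T)\ge\E h(U)$.

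Now let $N>2q$, so that $n_i\le N/q+2\le2N/q$. For every $X\subseteq J\setminus J_i$, submodularity gives
\[
h(X\cup J_i^+)+h(X\cup J_i^-)\ \ge\ h(X\cup J_i)+h(X).
\]
We condition on the parts and their halvings and apply this to one coin at a time. We obtain $\E h(T)\ge\E h(T')$, where $T'$ takes either all or none of each part, according to independent fair coins. The set $T'$ does not depend on the halvings. Given its coins, it is a uniformly random subset of $J$ of size $Z=|T'|$.

Let $\varphi(s)$ be the average of $h$ over the subsets of $J$ of size $s$. The difference $\varphi(s+1)-\varphi(s)$ is the expected marginal value of the $(s+1)$st element in a random order. Thus $\varphi$ is nonnegative, nondecreasing, and concave. It follows that
\[
\E h(U)=\E\varphi(|U|)\le\varphi(N/2)
\]
and
\[
\varphi(Z)\ge\bigl(1-\max\{0,1-2Z/N\}\bigr)\varphi(N/2).
\]
The variable $1-2Z/N$ is symmetric and has variance $\sum_in_i^2/N^2\le2/q$. Its positive part therefore has expectation at most $\frac12\sqrt{2/q}=1/\sqrt{2q}$. Since $\E h(T')=\E\varphi(Z)$, the lemma follows.
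\end{proof}

More parts mean a smaller loss and a larger error. The error made on the $j$th digit is scaled by $2^{-j}$, so we can afford enough parts to make both the losses and the errors summable.

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Choose $K\ge1$ with $m2^{-K}\le\beta/2$. We first make all coordinates multiples of $2^{-K}$. Since $x(C)$ is an integer, if some coordinate $c$ is not such a multiple, then neither is some other coordinate $d$. Move along $e_c-e_d$ or $e_d-e_c$ until one of the two reaches a multiple, and choose the direction at random so that the step has mean zero. By convexity, $\E F$ does not decrease. There are at most $m$ steps, and $\|e_c-e_d\|\le H$, so the total error is at most $\beta H/2$.

Next, for $j=K,K-1,\dots,1$, suppose that the coordinates of the current point $z$ are multiples of $2^{-j}$. Let $J$ be the set of those that are odd multiples. Its size is even, because $2^jk$ is even. Draw $T$ from Lemma~\ref{lem:half} with $q_j=\lceil\beta2^{j/2}\rceil$, and move to
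\[
z'=z+2^{-j}(\one_T-\one_{J\setminus T}).
\]
Then $z'\in[0,1]^C$, $z'(C)=k$, $\E z'=z$, and the coordinates of $z'$ are multiples of $2^{-j+1}$. The final point is the indicator vector of a committee $W$, and (a) holds. The total error is at most
\[
\frac{\beta H}2+H\sum_{j\ge1}2^{-j}q_j\le\Bigl(\frac\beta2+1+\frac{\beta}{\sqrt2-1}\Bigr)H\le(1+3\beta)H,
\]
which gives (b).

For (c), consider the function $h(S)=F(z-2^{-j}\one_J+2^{-j+1}\one_S)$ on subsets of $J$. It is nonnegative, monotone, and submodular. We have $h(T)=F(z')$ and, by multilinearity, $\E h(U)=F(z)$. So (c) holds with
\[
\rho(\beta)=\prod_{j\ge1}\bigl(1-(2q_j)^{-1/2}\bigr).
\]
All factors are positive, and $\sum_j(2q_j)^{-1/2}\le(2\beta)^{-1/2}/(2^{1/4}-1)\le4/\sqrt\beta$. This proves both claims about $\rho$.
\end{proof}

Every algorithmic bound on hereditary discrepancy now yields an algorithm for committee elections.

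\begin{theorem}\label{thm:committees}
For every $\eps\in(0,1)$, one can compute in expected polynomial time a committee $W$ with $\E f(W)\ge(1-1/e-\eps)\OPT$ whose violation is always $O(H/\eps^2)$, where:
\begin{enumerate}
\item[(i)] $H=1$ for $2$-laminar labelings;
\item[(ii)] $H=\min\{t,\sqrt t+\log m\}$ if each candidate has at most $t$ labels;
\item[(iii)] $H=t\log m$ for $t$-laminar labelings;
\item[(iv)] $H=\sqrt{|L|}$ for arbitrary labelings.
\end{enumerate}
For $2$-laminar labelings, one can also achieve $\E f(W)=\Omega(\OPT)$ with violation at most $1$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:greedy} to
\[
P=\{x\in[0,1]^C:\ x(C)=k,\ \ b_1(\ell)\le x(C_\ell)\le b_2(\ell)\text{ for all }\ell\in L\},
\]
and round the result by Theorem~\ref{thm:transfer} with $\beta=\Theta(1/\eps^2)$. It remains to compute halvings with error $O(H)$ in the seminorm $\|\cdot\|_L$.

For (i), take one laminar family, add $C$ to it, and process its sets from the smallest to the largest. In each set, pair up as many unpaired members of $J$ as possible. This gives a perfect matching of $J$ in which each set has at most one member whose partner lies outside the set. The union of the matchings for the two families is bipartite. Its two sides form a halving with error at most $1$.

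In the other cases, we use known polynomial-time coloring algorithms for the system $\{C_\ell\}\cup\{C\}$ restricted to $J$, repeating a randomized algorithm until it succeeds. If each element lies in at most $t+1$ sets, then they achieve discrepancy $O(t)$~\cite{BF}, and also $O(\sqrt t)$ when $t\ge\log^2m$~\cite{BJ}. This gives (ii). The sets of a laminar family are intervals in a suitable order, and the intervals of $t$ orders can be colored with discrepancy $O(t\log m)$~\cite{Bohus}. This gives (iii). Any $|L|+1$ sets can be colored with discrepancy $O(\sqrt{|L|})$~\cite{Spencer,LM}, which gives (iv).

For the last claim, take $\beta=1/4$ in case (i). The error is at most $7/4$, and the violation is an integer.
\end{proof}

A proof of the bound $O(\sqrt t)$ for all $t$, conjectured by Beck and Fiala, has recently been announced~\cite{GFL}. We do not rely on it, but any polynomial-time algorithm attaining that bound removes the term $\log m$ from (ii).

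\section{Matroid Constraints and Many Objectives}\label{sec:matroid}

Some requirements allow no tolerance, such as a statutory division of seats among regions and districts. We model them by demanding that the committee be a basis of a matroid $M$ on $C$, given by an independence oracle. This covers all $1$-laminar interval constraints~\cite{BFILS}. We write $B(M)$ for the convex hull of the indicator vectors of the bases. We may also have to serve many groups of voters at once, and then a guarantee in expectation is too weak. The next theorem meets both needs.

\begin{theorem}\label{thm:matroid}
Let $x\in B(M)$ be rational, let $A$ be a rational matrix whose columns are indexed by $C$ and have $\ell_1$-norm at most $t$, and let $\eps\in(0,1)$. In expected time polynomial in the input size and $1/\eps$, one can sample a basis $W$ such that:
\begin{enumerate}
\item[(a)] $\Pr[c\in W]=x_c$ for every candidate $c$;
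\item[(b)] $\|A(\one_W-x)\|_\infty=O(t/\eps^2)$ always;
\item[(c)] $\E f(W)\ge(1-\eps)F(x)$ for every objective function $f$;
\item[(d)] for every objective function with $f(\{c\})\le1$ for all $c$, and every $s\ge0$,
\[
\Pr[f(W)\le(1-\eps)F(x)-s]\le e^{-\eps s/256}.
\]
\end{enumerate}
\end{theorem}

The algorithm is a random walk in $B(M)$. As in iterated rounding, it keeps a row of $A$ fixed as long as that row involves many undecided candidates. This forces some positive correlations between candidates, but we can keep every one of them small. We then replace $F$ by a nearby function that is slightly convex in each coordinate, and we show that this convexity pays for all the positive correlations.

\paragraph{Nearly Uncorrelated Directions}
The following lemma is a variant of the reweighting lemma of Cohen et al.~\cite{Cohen}.

\begin{lemma}\label{lem:scale}
Let $B$ be a rational $r\times N$ matrix, let $q\ge2$, and suppose that $N>6qr$. In polynomial time one can find a nonnegative diagonal matrix $S$ with largest entry $1$ such that the orthogonal projection $\Pi$ onto $\ker(BS)$ satisfies
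\[
\Pi_{ii}\ge1-1/q\quad\text{for all }i,\qquad |\Pi_{ii'}|\le1/q\quad\text{for all }i\ne i'.
\]
\end{lemma}

\begin{proof}
If $r=0$, take $S=I$. Otherwise, choose a polynomially bounded integer $T\ge3$ such that, for every column submatrix $B'$ of $B$, the nonzero eigenvalues of $B'B'^\top$ lie in $[2^{-T/4},2^{T/4}]$. Start with $S=I$. While some $\Pi_{ii}<1-1/q$, halve $S_{ii}$. When an entry has been halved $T$ times, set it to zero.

Let $X=BS^2B^\top$ and $\lambda=4^{-T}2^{-T/4}$. At all times, the nonzero eigenvalues of $X$ are at least $\lambda$. The potential $\Psi=\ln\det(I+X/\lambda)$ is nonnegative, and initially $\Psi\le r\ln(1+2^{5T/2})\le2rT$. Suppose that we halve $S_{ii}$, and let $b$ be the $i$th column of $BS$ just before. Then $b^\top X^+b=1-\Pi_{ii}>1/q$, where $X^+$ is the pseudoinverse. As $b$ is in the range of $X$, we get $b^\top(\lambda I+X)^{-1}b>1/(2q)$. The halving subtracts $\frac34bb^\top$ from $X$, so by the matrix determinant lemma $\Psi$ drops by at least $3/(8q)$. Setting an entry to zero cannot increase $\Psi$.

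Hence there are at most $6qrT$ halvings, and at most $6qr<N$ entries become zero. We finally rescale $S$, which does not change $\Pi$. The off-diagonal bound holds because $I-\Pi$ is positive semidefinite with diagonal entries at most $1/q$.
\end{proof}

\paragraph{The Algorithm}
We assume that $1/\eps$ is an integer and is at least $7$, and we rescale $\eps$ at the end. Choose $K\ge1$ such that $2^{-K}\le\eps x_c$ whenever $x_c>0$. The algorithm maintains a point $z\in B(M)$, initially $z=x$. It runs in phases $j=K,K-1,\dots,0$, with parameters
\[
\delta=2^{-j},\qquad \eta=\eta_j=\eps\,2^{-\lfloor j/2\rfloor},\qquad q=\frac8{\eps\eta}.
\]
A candidate $c$ is \emph{alive} if $z_c$ is not a multiple of $\delta$. Let $J$ be the set of candidates alive at the start of the phase. For $c\in J$, let $z_c^-$ be the starting value rounded down to a multiple of $\delta$, and write $z_c=z_c^-+\delta u_c$. The other coordinates stay fixed. Let $Q$ be the polytope of those $u\in[0,1]^J$ for which $z\in B(M)$.

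A set $Y$ is \emph{tight} if $z(Y)$ equals the rank of $Y$. The tight sets include $\emptyset$ and $C$, and they are closed under union and intersection. Call two candidates equivalent if no tight set separates them. Each equivalence class is a difference of two nested tight sets, so $z$ sums to an integer on it. In particular, no class contains exactly one alive candidate.

The phase repeats the following steps until no candidate is alive. The step bound $\alpha_0=1/\mathrm{poly}(m,K,1/\eps)$ is fixed in the proof of Lemma~\ref{lem:phase}.

\begin{enumerate}
\item Form as many disjoint pairs $(c_i,d_i)$ of equivalent alive candidates as possible. If $a$ candidates are alive, this gives $N\ge a/3$ pairs.

\item Call a row $\ell$ \emph{heavy} if $\sum_{c\text{ alive}}|A_{\ell c}|>18qt$. There are fewer than $a/(18q)\le N/(6q)$ heavy rows. Apply Lemma~\ref{lem:scale} to the matrix with entries $B_{\ell i}=A_{\ell c_i}-A_{\ell d_i}$, where $\ell$ ranges over the heavy rows.

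\item For $i'=1,\dots,N$, let $v^{i'}=\sum_i(S\Pi)_{ii'}(e_{c_i}-e_{d_i})$.

\item Let $\alpha\le\alpha_0$ be the largest number such that all $2N$ points $u\pm\alpha v^{i}$ lie in $Q$. Move to one of these points, chosen uniformly at random.
\end{enumerate}

Each $v^i$ is supported on alive candidates and sums to zero on every class. So it preserves every constraint of $Q$ that is tight at $u$, and $\alpha>0$. It also preserves the heavy rows, since $BS\Pi=0$. After phase $0$, the point $z$ is the indicator vector of a basis $W$, which we output.

\begin{lemma}\label{lem:cov}
We have $\|v^i\|_2\le\sqrt2$ for all $i$. The matrix $V=\frac1N\sum_iv^i(v^i)^\top$ satisfies
\begin{align}
V_{cd}&\le\tfrac2q\sqrt{V_{cc}V_{dd}}&&\text{for }c\ne d,\label{eq:entry}\\
w^\top Vw&\le4\textstyle\sum_cV_{cc}w_c^2&&\text{for all vectors }w,\label{eq:spec}\\
\tr V&\ge1/m.\label{eq:trace}
\end{align}
\end{lemma}

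\begin{proof}
The norm bound holds because $S$ and $\Pi$ are contractions. Write $s_i=S_{ii}$. Unpaired candidates have zero rows in $V$. If $c$ is in pair $i$, then $V_{cc}=s_i^2\Pi_{ii}/N\ge s_i^2/(2N)$. This gives \eqref{eq:trace}, as some $s_i$ equals $1$. If $d$ is the partner of $c$, then $V_{cd}\le0$. If $d$ is in another pair $i'$, then $|V_{cd}|\le s_is_{i'}/(qN)$. This gives \eqref{eq:entry}. Finally, $\Pi\preceq I$ implies
\[
w^\top Vw\le\frac1N\sum_is_i^2(w_{c_i}-w_{d_i})^2\le\frac2N\sum_is_i^2(w_{c_i}^2+w_{d_i}^2)\le4\sum_cV_{cc}w_c^2.\qedhere
\]
\end{proof}

\paragraph{A Smoothed Objective}
Fix an objective function $f$. It appears only in the analysis. Let $p=1/\eps-1$ and define
\[
\tF(y)=\int_0^1F(sy)\,p\,s^{p-1}\,ds .
\]
Since $sF(y)\le F(sy)\le F(y)$, we have
\begin{equation}\label{eq:close}
(1-\eps)F\le\tF\le F .
\end{equation}
The function $\tF$ inherits from $F$ the properties $0\le\partial_c\tF\le f(\{c\})$, $\partial_{cc}\tF=0$, $\partial_{cd}\tF\le0$, and $\tF(sy)\ge s\tF(y)$ for $s\in[0,1]$. Its advantage is that its first derivatives control its second derivatives. Indeed, integration by parts gives
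\begin{align}
\sum_dy_d\,|\partial_{cd}\tF(y)|
&=-\int_0^1p\,s^{p+1}\,\frac{d}{ds}\bigl[(\partial_cF)(sy)\bigr]\,ds\notag\\
&=(p+1)\,\partial_c\tF(y)-p\,\partial_cF(y)\ \le\ \frac1\eps\,\partial_c\tF(y).\label{eq:rows}
\end{align}

The next lemma is the core of the proof.

\begin{lemma}\label{lem:phase}
Suppose that $f(\{c\})\le1$ for all $c$, and let $0<\theta\le\eps/32$. If a phase $j<K$ starts at a given point $z$ and ends at $z'$, then
\[
\E\exp\bigl(-\theta\tF(z')\bigr)\le\exp\bigl(-\theta(1-\eta_j-\eps/K)\tF(z)\bigr).
\]
\end{lemma}

\begin{proof}
We may assume that $J\ne\emptyset$. Let $\mu=\max_{c\in J}f(\{c\})$ and $\gamma=\eps/(8mK)$, and note that $\theta\delta\mu\le\eta/32$. For $s\in[0,1]$, let
\[
g(s)=\bigl(\gamma+(1-\gamma)s\bigr)^{1+\eta}.
\]
Then $0<g\le1$, $g'>0$, and
\begin{equation}\label{eq:g}
g''=\frac{\eta}{1+\eta}\cdot\frac{(g')^2}{g}\ge\frac\eta2\cdot\frac{(g')^2}g .
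\end{equation}
Define $y=y(u)$ by $y_c=z_c^-+\delta g(u_c)$ for $c\in J$ and $y_c=z_c$ otherwise. Our potential is
\[
G(u)=\tF(y(u))+\gamma\delta\mu\,\|u\|_2^2 .
\]
The second term serves only to absorb the discretization error. We show that $e^{-\theta G}$ is a supermartingale.

\emph{The drift.}\quad
Consider one step. Write $g_c,g_c',g_c''$ for the values at $u_c$, and write $\tF_c,\tF_{cd}$ for the partial derivatives at $y$. All sums range over $J$. Let
\[
\Gamma=\delta\sum_cV_{cc}\,\frac{(g'_c)^2}{g_c}\,\tF_c\ \ge\ 0 .
\]
By the chain rule,
\[
\langle\nabla^2G,V\rangle=\delta\sum_cV_{cc}\,g''_c\,\tF_c+\delta^2\sum_{c\ne d}V_{cd}\,g'_cg'_d\,\tF_{cd}+2\gamma\delta\mu\tr V .
\]
The first term is at least $\eta\Gamma/2$ by \eqref{eq:g}. For the second, put $a_c=\delta g'_c\sqrt{V_{cc}}$. By \eqref{eq:entry} and $\tF_{cd}\le0$, this term is at least $-\frac2q\sum_{c\ne d}a_ca_d|\tF_{cd}|$. We use the inequality $2a_ca_d\le a_c^2y_d/y_c+a_d^2y_c/y_d$, then \eqref{eq:rows}, and then $y_c\ge\delta g_c>0$, to get
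\[
\sum_{c\ne d}a_ca_d|\tF_{cd}|\le\sum_c\frac{a_c^2}{y_c}\sum_dy_d|\tF_{cd}|\le\frac1\eps\sum_c\frac{a_c^2}{y_c}\tF_c\le\frac\Gamma\eps .
\]
Since $2/(q\eps)=\eta/4$, we conclude that
\begin{equation}\label{eq:drift}
\langle\nabla^2G,V\rangle\ge\frac\eta4\,\Gamma+2\gamma\delta\mu\tr V .
\end{equation}

\emph{The variance.}\quad
We have $\partial_cG=\delta g'_c\tF_c+2\gamma\delta\mu u_c$. From \eqref{eq:spec}, $\tF_c\le\mu$, and $g_c\le1$ we obtain
\[
\nabla G^\top V\,\nabla G\le8\delta\mu\,\Gamma+32\gamma^2\delta^2\mu^2\tr V .
\]
Multiplied by $\theta$, the right-hand side is at most $\eta\Gamma/4+\gamma\delta\mu\tr V$. Together with \eqref{eq:drift} and \eqref{eq:trace}, this gives
\begin{equation}\label{eq:net}
\langle\nabla^2G,V\rangle-\theta\,\nabla G^\top V\,\nabla G\ \ge\ \gamma\delta\mu/m .
\end{equation}

\emph{The step size.}\quad
The partial derivatives of $\tF$ of orders one to three, taken in coordinates of $J$, are $O(\mu)$. The first three derivatives of $g$ are $O(\gamma^{-2})$. So the first three derivatives of $G$ along any $v^i$ are bounded in absolute value by $\delta\mu R$, where $R\ge1$ is a fixed polynomial in $m$ and $1/\gamma$. We set $\alpha_0=\gamma/(6mR^3)$, which depends on neither $f$ nor $\theta$.

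For $|s|\le\alpha$, the third derivative of $s\mapsto\exp(-\theta(G(u+sv^i)-G(u)))$ is at most $5e\,\theta\delta\mu R^3$ in absolute value. The step has mean zero and covariance $\alpha^2V$. Thus, by Taylor's theorem and \eqref{eq:net}, the next point $u^+$ satisfies
\[
\E\,e^{-\theta(G(u^+)-G(u))}\le1-\frac{\alpha^2\theta\gamma\delta\mu}{2m}+3\alpha^3\theta\delta\mu R^3\le1 .
\]

\emph{The endpoints.}\quad
The phase ends almost surely (see the running time analysis below), and $G$ is bounded. By optional stopping, $\E e^{-\theta G(u^{\rm end})}\le e^{-\theta G(u^{\rm start})}$.

Since $j<K$, the coordinates of $z$ are multiples of $\delta/2$, so $u^{\rm start}_c=1/2$ for all $c\in J$. As $g(1/2)\ge2^{-1-\eta}\ge(1-\eta)/2$, we have $y(u^{\rm start})\ge(1-\eta)z$, and hence
\[
G(u^{\rm start})\ge(1-\eta)\tF(z).
\]
At the end, $u\in\{0,1\}^J$. As $g(1)=1$ and $g(0)\le\gamma$, we have
\[
G(u^{\rm end})\le\tF(z')+2m\gamma\delta\mu .
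\]
Finally, $z_c\ge\delta/2$ for $c\in J$, so $\delta\mu\le2F(z)\le4\tF(z)$. Therefore $2m\gamma\delta\mu\le(\eps/K)\tF(z)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matroid}]
We begin with the running time of a phase. The expected value of $\|u\|_2^2\le m$ never decreases, and a step with $\alpha=\alpha_0$ increases it by at least $\alpha_0^2/m$. So there are at most $m^2/\alpha_0^2$ such steps in expectation. A step with $\alpha<\alpha_0$ makes a new constraint tight with probability at least $1/(2N)\ge1/m$. This lowers the dimension of the minimal face of $Q$ containing $u$, which never increases. So there are at most $m^2$ such steps in expectation. These bounds hold from every state, so the number of steps has an exponential tail.

The classes and the number $\alpha$ can be computed in polynomial time by submodular function minimization and linear optimization~\cite{GLS}. The vectors $v^i$ depend on $z$ only through the pairs and the set of heavy rows. Hence each step adds polynomially many bits to the common denominator of $z$, and the expected running time is polynomial.

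Property (a) holds because $z$ is a bounded martingale. For (b), fix a row of $A$ and a phase. The value of the row does not change while the row is heavy. From the moment it is not heavy, each alive coordinate changes by at most $\delta$, so the value changes by at most $18qt\delta$. Over all phases, the change is at most
\[
\frac{144\,t}{\eps^2}\sum_{j\ge0}2^{\lfloor j/2\rfloor-j}=\frac{432\,t}{\eps^2}.
\]

For (c) and (d), we may scale $f$ so that $f(\{c\})\le1$ for all $c$. Phase $K$ ends at a point $z\ge(1-\eps)x$, where $\tF(z)\ge(1-\eps)^2F(x)$ by \eqref{eq:close}. Also, $f(W)\ge\tF(\one_W)$. We apply Lemma~\ref{lem:phase} to the phases $0,1,\dots,K-1$ in this order, which is allowed because each application only lowers the coefficient $\theta$. Since $\sum_{j<K}(\eta_j+\eps/K)\le5\eps$, we obtain
\[
\E\exp(-\theta f(W))\le\exp\bigl(-\theta(1-7\eps)F(x)\bigr)\qquad\text{for }\theta=\eps/32 .
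\]
To finish, run the algorithm with $1/\lceil7/\eps\rceil\in[\eps/8,\eps/7]$ in place of $\eps$. Then Jensen's inequality gives (c), and Markov's inequality gives (d).
\end{proof}

\paragraph{Consequences}
In the next statement, committees must be bases of $M$, and $\OPT$ is the best score of a diverse basis.

\begin{corollary}\label{cor:matroid}
Suppose that each candidate has at most $t$ labels. For some $\Delta=O(t/\eps^2)$, the following can be found in expected polynomial time.
\begin{enumerate}
\item[(i)] A basis $W$ with violation at most $\Delta$ and $\E f(W)\ge(1-1/e-O(\eps))\OPT$.
\item[(ii)] A diverse basis with the same guarantee on its score, provided that some $x^\circ\in B(M)$ satisfies every quota with margin $\Delta/\eps$. Quotas that every basis satisfies are exempt from this condition.
\item[(iii)] With high probability, a basis $W$ with violation at most $\Delta$ and $f_i(W)\ge(1-1/e-O(\eps))\tau_i$ for all $i$. Here $f_1,\dots,f_n$ are objective functions with $f_i(\{c\})\le1$ for all $c$, and $\tau_i\ge256\ln(2n)/\eps^2$ are targets that some diverse basis attains simultaneously.
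\end{enumerate}
\end{corollary}

\begin{proof}
Let $A$ be the incidence matrix of the labels, and let $\Delta$ be the bound in Theorem~\ref{thm:matroid}(b). Obtain $x$ from Theorem~\ref{thm:greedy}, applied to the points of $B(M)$ that satisfy the quotas. For (i), round $x$. For (ii), round $x'=(1-\eps)x+\eps x^\circ$. This point satisfies the quotas with margin $\Delta$, and $F(x')\ge(1-\eps)F(x)$. For (iii), use the second part of Theorem~\ref{thm:greedy} and apply (d) with $s=\eps\tau_i$. Each objective fails with probability at most $1/(2n)$, so each rounding attempt succeeds with probability at least $1/2$, and we repeat it.
\end{proof}

The corollary also applies outside of elections. For example, let $M$ be a graphic matroid and label each edge by its two endpoints. We get a spanning tree that meets given lower and upper degree bounds up to an additive $O(1/\eps^2)$ and approximates a monotone submodular objective within $1-1/e-\eps$.

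\section{Limits of the Approach}

The ratio $1-1/e$ cannot be improved efficiently even if there are no labels~\cite{Feige}. We now turn to the violation. Its dependence on the labels is limited by the hardness of discrepancy minimization.

\begin{prop}\label{prop:hard}
There is a constant $\kappa>0$ such that it is NP-hard to find a committee with violation at most $\kappa\sqrt{|L|}$, even if a diverse committee is promised to exist.
\end{prop}

\begin{proof}
For a system of $O(n)$ sets on $n$ elements, it is NP-hard to distinguish discrepancy $0$ from discrepancy $\Omega(\sqrt n)$~\cite{CNN}. We may assume that all sets have even size, as otherwise the discrepancy is nonzero. Make each element a candidate and each set a label, with both quotas equal to half its size. Add $n$ unlabeled candidates, and let $k=n$. A coloring of discrepancy $0$ gives a diverse committee. A committee with violation $\Delta$ gives a coloring of discrepancy at most $2\Delta$.
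\end{proof}

Thus, for fixed $\eps$, case (iv) of Theorem~\ref{thm:committees} is optimal up to a constant factor. Every labeling is $|L|$-layered, so the term $\sqrt t$ in case (ii) cannot be improved either.

With a single matroid constraint, one can round without any loss~\cite{CCPV}. With two attributes, no constant violation makes this possible.

\begin{prop}\label{prop:loss}
For every integer $\Delta\ge1$, there is a $2$-layered instance with a coverage function $f$ and a fractional diverse committee $x$ such that every committee with violation at most $\Delta$ has $f(W)\le\bigl(1-\frac1{1536\Delta^4}\bigr)F(x)$.
\end{prop}

\begin{proof}
Let $n=16\Delta^2$. The candidates are the cells of an $n\times n$ grid, and the labels are its rows and columns. All quotas equal $n/2$, $k=n^2/2$, and $x_c=1/2$ for all $c$. Let $\mathcal P$ be the set of ordered pairs of cells that share neither a row nor a column. Let $f(W)$ count the pairs in $\mathcal P$ that meet $W$. Then $F(x)=\frac34n^2(n-1)^2$.

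Let $W$ have violation at most $\Delta$, and put $w=\one_W-x$. A pair $(c,d)$ contributes $\frac34+\frac12(w_c+w_d)-w_cw_d$ to $f(W)$. The linear terms cancel, because $w(C)=0$ and all cells lie in equally many pairs. By inclusion and exclusion,
\begin{align*}
F(x)-f(W)=\sum_{(c,d)\in\mathcal P}w_cw_d&=w(C)^2-\sum_{\ell\in L}w(C_\ell)^2+\sum_cw_c^2\\
&\ge\frac{n^2}4-2n\Delta^2=\frac{n^2}8 .
\end{align*}
The relative loss is therefore at least $1/(6n^2)$.
\end{proof}

\section{Related Work}

The model was introduced by Bredereck et al.~\cite{BFILS} and, independently, by Celis, Huang, and Vishnoi~\cite{CHV}. The latter paper contains the result closest to ours. It obtains ratio $1-1/e-o(1)$ by swap rounding~\cite{CVZ}, with a violation that comes from Chernoff bounds and grows with the size and the number of the quotas. To our knowledge, no earlier algorithm approaches this ratio with a violation bounded in terms of the number of attributes. Additive violations for linear problems also appear in multidimensional apportionment~\cite{CCV}.

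One attribute together with a matroid is known as fair matroid submodular maximization~\cite{EFNTT,MST}. The polynomial-time algorithms with a constant ratio for this problem give up a fraction of the lower quotas. In the same line of work, Chekuri et al.~\cite{CRSVZ} obtain ratio $1/2-\eps$ for common bases of two matroids while giving up an $\eps$ fraction of the size. Corollary~\ref{cor:matroid} has a better ratio and only an additive error. These algorithms respect upper quotas exactly, however, so our result does not subsume them. When there are only upper quotas, one can round independently and delete the excess~\cite{BKNS}. That repair is not available under lower quotas.

For linear objectives, the counterpart of Theorem~\ref{thm:transfer} is the digit-by-digit rounding of Lov\'asz, Spencer, and Vesztergombi~\cite{LSV}, randomized by Doerr~\cite{Doerr}. Our addition to it is Lemma~\ref{lem:half}. The linear counterpart of Theorem~\ref{thm:matroid} is due to Kir\'aly, Lau, and Singh~\cite{KLS}. Bansal~\cite{Bansal} combined iterated rounding with concentration for linear functions, by means of random walks that satisfy a condition like \eqref{eq:spec}, and our walk follows his scheme. What allows submodular functions is the entrywise condition \eqref{eq:entry}, together with the potential of Lemma~\ref{lem:phase}. Moving along pairs comes from pipage rounding~\cite{AS,CCPV}. Averaging $F$ along a ray goes back to Filmus and Ward~\cite{FW}, and Harvey and Olver~\cite{HO} analyzed pipage rounding through exponential potentials.

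\begin{table}[t]
\centering\small
\begin{tabular}{lll}
\toprule
Label structure & Exact quotas & Violation for $1-1/e-\eps$\\
\midrule
$2$-laminar & no constant ratio & $O(1/\eps^2)$\\
$t$-layered, $t\ge3$ & feasibility NP-hard & $O(\min\{t,\sqrt t+\log m\}/\eps^2)$\\
$t$-laminar, $t\ge3$ & feasibility NP-hard & $O(t\log m/\eps^2)$\\
arbitrary & feasibility NP-hard & $O(\sqrt{|L|}/\eps^2)$\\
\midrule
matroid, $t$-layered, $t\ge2$ & feasibility NP-hard & $O(t/\eps^2)$\\
\bottomrule
\end{tabular}
\caption{Submodular scores under interval constraints. The middle column follows from~\cite{BFILS,CRSVZ}, under the complexity assumptions made there. The last column is proved in Theorem~\ref{thm:committees} and Corollary~\ref{cor:matroid}.}
\label{table}
\end{table}

\section{Conclusion}

We have shown that, up to a constant number of seats per quota, diversity constraints on any fixed number of attributes cost almost nothing in the approximability of submodular committee rules. Our rounding procedures never query the objective, so they can be applied to any fractional committee, however it was obtained.

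Some questions remain open. The violation needed to lose only an $\eps$ fraction in rounding lies between $\Omega(\eps^{-1/4})$ and $O(\eps^{-2})$, and we have not determined the right exponent. We have not shown that $t$ can be replaced by $\sqrt t$ in the presence of a matroid. Finally, our constants are too large for small committees, and it would be valuable to know the best ratio achievable with a tolerance of one or two seats.

\end{document}
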